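\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\prt}{\partial}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title{Transport Exponents of a Fractal Comb}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Diffusion on a comb with fingers attached to a fractal set of dimension
$\nu$ is studied without smoothing the set. The transport exponent is
proved to be $1/(1+\nu)$ for a point source and $1-\nu/2$ after
averaging over the starting finger. Both values follow from one
estimate, which covers all moments and all widths of the initial
packet. The averaged generalized diffusion coefficient is found in
closed form, with a criterion for its existence. Superdiffusion on
combs with finite fingers is explained, and the exponent of fractal
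brushes is obtained.
\end{abstract}

\maketitle

Combs were first used to imitate the backbone and the dead ends of a
percolation cluster \cite{weiss,arkh}, and they have become a standard
example of subdiffusion caused by geometry. When the fingers are
distributed uniformly, the probability density obeys
\be\label{comb}
\prt_tP=\delta(y)\prt_x^2P+\prt_y^2P\, ,
\ee
and the mean squared displacement (MSD) along the backbone $y=0$ grows
as $t^{\mu}$ with $\mu=1/2$. Rigorous scaling limits of periodic combs
are given in Ref.~\cite{cohn}.

Iomin \cite{iomin} asked how $\mu$ changes when the fingers occupy a
set of dimension $0<\nu<1$. For a point source, two approximations gave
him $\mu=(1+\nu)/4$ and $\mu=1-\nu/2$. Later treatments replace the set
by a smooth density, and arrive at further exponents
\cite{sandev,sponge}. Plyukhin and Plyukhin \cite{plyukhin} simulated
walks that start at a randomly chosen finger of a Cantor comb, and found
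agreement with $1-\nu/2$. They also observed a superdiffusive regime for
finite fingers, and measured an exponent for a planar base, leaving the
theory of both open. On the rigorous side, Durhuus, Jonsson, and Wheater
\cite{durhuus} found the spectral dimension of combs with regularly
growing spacings, and the length $\ell$ used below is implicit in that
case. A difference between local and averaged exponents, produced by a
single long gap, is known from scaling arguments and bounds for L\'evy
walks on Cantor and random structures \cite{burioni}. In this paper the
exponents of the fractal comb are derived with the fingers kept at their
actual positions.

Let $S=\{x_j\}_{j\in\mathbb{Z}}$ be an increasing sequence with $x_0=0$
and $x_j\to\pm\infty$ as $j\to\pm\infty$. With
$\chi(x)=\sum_j\delta(x-x_j)$, we consider
\be\label{model}
[\delta(y)+\chi(x)]\prt_tP=\delta(y)\prt_x^2P+\chi(x)\prt_y^2P\, .
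\ee
This is Brownian motion on the comb itself: $P$ is the probability per
unit length, it is continuous, and the flux is conserved at the
junctions. The term $\delta(y)\prt_tP$, absent in Ref.~\cite{iomin},
describes the probability stored in the backbone, which matters when
there are long gaps. We allow a finger to consist of $w\ge1$ half-lines;
Eq.~(\ref{model}) has $w=2$.

Let $X(t)$ be the backbone coordinate of a particle released at $a\in S$,
and let $M_q(a,t)=\mathbb{E}|X(t)-a|^q$. Its average over the $N_R$
points of $S_R=S\cap[-R,R]$ is denoted by $M_{q,R}(t)$, so $R=0$ is a
point source. The sign $\sim$ means that a ratio tends to one, and
$\asymp$ means that it lies between two positive constants. These
constants, as well as $c$, $C$, and $t_0$, never depend on $t$ or $R$.

Denote by $N(a,r)$ the number of fingers in $[a-r,a+r]$, and by
$N_\pm(r)$ their numbers in $[0,r]$ and $[-r,0]$. The comb is called
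\emph{regular} if
\be\label{regular}
N(a,r)\asymp N_\pm(r)\asymp r^{\nu}\, ,\qquad a\in S,\ r\ge1\, .
\ee
An example is the Cantor comb, for which $|x_j|$ runs over the integers
without the ternary digit $1$, and $\nu=\ln2/\ln3$.

Our first aim is to prove that on every regular comb, for all $q>0$,
$R\ge0$, and $t\ge t_0$,
\be\label{main}
M_{q,R}(t)\asymp
\begin{cases}
\ell^{\,q}\, , & q<1+\nu\, ,\\
\sqrt{t}\,\ln(2W/\ell)\, , & q=1+\nu\, ,\\
\sqrt{t}\;W^{q-1-\nu}\, , & q>1+\nu\, ,
\end{cases}
\ee
where
\[
\ell=t^{\frac{1}{2(1+\nu)}}\, ,\qquad W=\min\{\sqrt{t},\,R+\ell\}\, .
\]
In particular, the MSD passes through three regimes:
\be\label{three}
M_{2,R}(t)\asymp
\begin{cases}
t^{1-\nu/2}\, , & t\le R^2\, ,\\
R^{1-\nu}\,t^{1/2}\, , & R^2\le t\le R^{2+2\nu}\, ,\\
t^{1/(1+\nu)}\, , & t\ge R^{2+2\nu}\, .
\end{cases}
\ee
We then turn to infinitely wide packets and random combs, where exact
amplitudes are obtained, Eqs.~(\ref{ampl})--(\ref{cantor}). Finite
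fingers and brushes are treated last, Eqs.~(\ref{finite}) and
(\ref{brush}).

We start with properties that hold for any $S$. The coordinate $X(t)$ is
a Brownian motion whose clock runs only on the backbone. It is therefore
a martingale, $M_q\le Ct^{q/2}$, and $M_q$ is nondecreasing in $t$ for
$q\ge1$. For a function $F(t)$ we write
$\widetilde F(s)=s\int_0^\infty e^{-st}F(t)dt$. Thus
$\tM_q=\mathbb{E}|X(\tau)-a|^q$, where $\tau$ is an independent
exponential time of rate $s=\sigma^2$.

Inside a finger the Laplace image of $P$ is proportional to
$e^{-\sigma|y|}$. Its value $G(a,x)$ on the backbone therefore solves
\be\label{green}
-\prt_x^2G+VG=\delta(x-a)\, ,\quad V=\sigma^2+\kappa\chi(x)\, ,
\ee
with $\kappa=w\sigma$, and $X(\tau)$ has the distribution $GV\,dx$. In
other words, $G$ is the symmetric Green function of a Brownian motion
killed at rate $V$, and $X(\tau)$ is the place of killing. The
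probability of being captured by a finger, starting from $x$, is
\be\label{h}
h(x)=\kappa\sum_jG(x,x_j)=1-\sigma^2\!\int G(x,x')dx'\le1\, .
\ee
Comparison with the potential $\sigma^2\le V$ gives, for any starting
point $a$,
\be\label{tail}
\begin{split}
&\mathrm{Prob}\{|X(\tau)-a|\ge r\}\le2e^{-\sigma r}\, ,\\
&G(a,x')\le G(a,x)\,e^{-\sigma|x'-x|}\, ,
\end{split}
\ee
where $x$ lies between $a$ and $x'$. Let $f$ be convex, of polynomial
growth, with $f(0)=0$. Integrating Eq.~(\ref{green}) by parts, we get
\be\label{dynkin}
\mathbb{E}f(X(\tau)-a)=\int G(a,x)f''(x-a)\,dx\, .
\ee
In particular, $\tM_1=2G(a,a)$.

The diagonal value satisfies, for every $r>0$,
\be\label{diag}
\frac{1}{2/r+V_r}\le G(a,a)\le r+\frac{1}{V_r}\, ,
\ee
where $V_r=2\sigma^2r+\kappa N(a,r)$. This is a classical type of bound
for Krein strings \cite{kotani}. The left inequality follows by
inserting a tent of half-width $r$ into
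$1/G(a,a)=\min_{u(a)=1}\int(u'^2+Vu^2)dx$. The right one follows from
$|\prt_xG|\le1$ and $\int GVdx=1$.

Removing fingers increases $G$, and a single finger at $a$ gives
$G(a,a)=1/[(w+2)\sigma]$. Hence Eqs.~(\ref{h}) and (\ref{tail}) imply
\be\label{hlow}
1-h(a)\le2\sigma G(a,a)\le\frac{2}{w+2}\, ,\qquad a\in S\, .
\ee
In a gap of length $L=x_{k+1}-x_k$ one has, for $a\in S$,
\be\label{gap}
\begin{split}
G(a,x_k+\xi)={}&\varphi_L(\xi)\,G(a,x_k)\\
&+\varphi_L(L-\xi)\,G(a,x_{k+1})\, ,
\end{split}
\ee
where $\varphi_L(\xi)=\sinh\sigma(L-\xi)/\sinh\sigma L$. Note that
$\varphi_L(\xi)\le e^{-\sigma\xi}$, and that
$\varphi_L(\xi)\ge e^{-\sigma\xi}/2$ for $\xi\le L/2$.

To return to the time domain, suppose that $F\ge0$ is nondecreasing and
$\widetilde F(1/t)\asymp\Phi(t)$ for large $t$. Suppose also that
$u^{-n}/C\le\Phi(ut)/\Phi(t)\le Cu^n$ for $u\ge1$ and some $n$. Then
$F(t)\asymp\Phi(t)$ for $t\ge t_0$. Indeed,
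$F(t)\le e\widetilde F(1/t)$, while
\be\label{tauber}
\widetilde F(1/t)\le F(Ht)+\int_H^\infty e^{-u}F(ut)\,du\, ,
\ee
and the integral is a small fraction of $\Phi(t)$ if the constant $H$ is
large.

For $q\ge1$ it is thus enough to prove Eq.~(\ref{main}) for $\tM_{q,R}$,
with $t=1/s\ge1$. Then $\sigma\ell^{1+\nu}=1$ and $\ell\le1/\sigma$. The
case $q<1$ follows from $q=1$ and any $q'\in(1,1+\nu)$ by H\"older's
inequality: $M_q\le M_1^q$ and $M_1\le M_q^{\theta}M_{q'}^{1-\theta}$,
where $\theta q+(1-\theta)q'=1$.

Now let the comb be regular. Equation (\ref{diag}) with $r=\ell$ gives
\be\label{ell}
G(a,a)\asymp\ell\, ,\qquad a\in S\, .
\ee
This settles $q=1$, and Jensen's inequality yields
$\tM_{q,R}\ge c\ell^q$ for all $q\ge1$. The upper bounds rest on the
quantity
\[
T(r)=\frac{1}{N_R}\sum_{a\in S_R}\int_{r\le|x-a|\le2r}G(a,x)\,dx\, .
\]
We claim that for every $n$ and all $r\ge\ell$,
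\be\label{T}
T(r)\le C_n\,\sigma^{-1}r^{1-\nu}(1+r/W)^{-n}\, .
\ee

By Eq.~(\ref{regular}), a maximal $r$-separated subset of $S_R$ has at
most $C(R+r)^\nu/r^\nu$ points when $r\ge1$. The $r$-neighborhood of
$S_R$ therefore has length
\be\label{sausage}
|\{x:\mathrm{dist}(x,S_R)\le r\}|\le Cr^{1-\nu}(R+r)^{\nu}\, .
\ee
By the symmetry of $G$ and Eq.~(\ref{tail}), the sum of $\kappa G(a,x)$
over the fingers with $|a-x|\ge r$ is at most $2e^{-\sigma r}$. For
$R\ge\ell$ we have $N_R\asymp R^\nu$, and hence
\[
T(r)\le C\sigma^{-1}r^{1-\nu}(1+r/R)^{\nu}e^{-\sigma r}\, .
\]
This proves Eq.~(\ref{T}) if $R\ge1/\sigma$.

If $R<1/\sigma$, put $\rho=\max\{R,\ell\}\asymp W$. For $r\le8\rho$ the
claim follows from the last display when $R\ge\ell$, and from
$G\le C\ell$ when $R<\ell$. For $r>8\rho$ we use the screening by the
fingers. Let $a\le r$ with $r>0$. The function $u=G(a,\cdot)$ decreases
on $[r,\infty)$ and satisfies $u''=Vu$ there. Taylor's formula at
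$r'>2r$ gives
\be\label{screen}
u(r)\ge u(r')+\int_r^{r'}\!(x-r)uV\,dx\ge(1+\kappa rm)\,u(r')\, ,
\ee
where $m$ is the number of fingers in $(2r,r']$.

By Eq.~(\ref{regular}) there is a constant $\Lambda>2$ such that
$m\ge r^\nu$ for $r'=\Lambda r$ and all $r\ge1$. At $r=\Lambda^k\rho$
the factor in Eq.~(\ref{screen}) is then at least $1+w\Lambda^k$.
Iterating, and arguing in the same way on the left, we obtain
\[
G(a,\pm x)\le C_n(\rho/x)^n\,G(a,\pm\rho)\, ,\qquad x\ge\rho\, ,
\]
for $a\in S_R$ and every $n$. Moreover,
\[
\frac1{N_R}\sum_{a\in S_R}G(a,\pm\rho)\le C\sigma^{-1}\rho^{-\nu}\, .
\]
This follows from $h\le1$ if $R\ge\ell$, and from Eq.~(\ref{ell}) if
$R<\ell$. The last two bounds complete the proof of Eq.~(\ref{T}).

For $q>1$, Eqs.~(\ref{dynkin}) and (\ref{ell}) give
\[
\tM_{q,R}\le C\ell^q+C\sum_{r=2^k\ell,\ k\ge0}r^{q-2}T(r)\, .
\]
Inserting Eq.~(\ref{T}), one obtains the three upper bounds in
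Eq.~(\ref{main}).

The lower bounds remain to be proved only for $q\ge1+\nu$ and large
$W/\ell$. Choose a small $\epsilon$, then a large $H\ge1/\epsilon$, and
let $H\ell\le r\le W/16$. Then $r\le R/8$ and $\sigma r\le1$. Let $E_r$
be the set of points within $r$ of $S_{R/2}$ but at least $\epsilon r$
away from $S$.

No point is within $r$ of more than $Cr^\nu$ fingers, so the
$r$-neighborhood of $S_{R/2}$ has length at least $cr^{1-\nu}R^\nu$. By
Eq.~(\ref{sausage}), the excluded part has length at most
$C(\epsilon r)^{1-\nu}R^\nu$. Thus $|E_r|\ge cr^{1-\nu}R^{\nu}$ for
small $\epsilon$.

Take $x\in E_r$, and let $a'$ be the nearest finger. Equation
(\ref{gap}) gives $G(a,x)\ge cG(a,a')$ for all $a\in S$. By
Eqs.~(\ref{hlow}) and (\ref{ell}) and Markov's inequality,
\be\label{capture}
\kappa\!\!\sum_{|a-a'|\le r}\!\!G(a',a)\ge h(a')-\frac{2G(a',a')}{r}
\ge c
\ee
when $H$ is large. All fingers in this sum belong to $S_R$ and satisfy
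$\epsilon r\le|x-a|\le2r$. Integration over $E_r$ yields
\[
\frac1{N_R}\sum_{a\in S_R}\int_{\epsilon r\le|x-a|\le2r}G(a,x)\,dx
\ge c\,\sigma^{-1}r^{1-\nu}\, .
\]
We multiply by $r^{q-2}$ and sum over dyadic $r$ between $H\ell$ and
$W/16$. Each pair $(a,x)$ is counted a bounded number of times, so
Eq.~(\ref{dynkin}) gives the required lower bounds. This proves
Eq.~(\ref{main}).

For $R<\ell$ the estimates used only Eqs.~(\ref{dynkin}), (\ref{diag}),
and (\ref{screen}). On a regular comb these remain valid if $\sigma^2$
is dropped from $V$. The exponent of a point source is therefore not an
effect of the storage term in Eq.~(\ref{model}).

This exponent also needs much less than regularity. If only
$\ln N_\pm(r)/\ln r\to\nu$, then for every $a\in S$ and $q>0$,
\be\label{quenched}
\lim_{t\to\infty}\frac{\ln M_q(a,t)}{\ln t}=\frac{q}{2(1+\nu)}\, .
\ee
To see this, take $a=0$. Equation (\ref{diag}) gives
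$G(0,0)=\ell^{1+o(1)}$, and hence $\tM_q\ge\ell^{q+o(1)}$ for $q\ge1$.

Next, fix $\theta>0$ and an integer $k$, and define $\epsilon$ by
$(1+\epsilon)^k=1+\theta$. For large $r$ the interval
$(2r,r^{1+\epsilon}]$ contains at least $r^\nu$ fingers. Apply
Eq.~(\ref{screen}) $k$ times, starting at $r=\ell^{1+\theta}$. It gives
$G(0,\pm\rho)\le\ell^{-k\theta}G(0,0)$, now with
$\rho=\ell^{(1+\theta)^2}$. Since $k$ is arbitrary,
Eqs.~(\ref{tail}) and (\ref{dynkin}) yield
$\tM_q\le C\rho^{q-1}G(0,0)+o(1)$. Letting $\theta\to0$, we find
$\tM_q=\ell^{q+o(1)}$. Equation (\ref{tauber}), with $H$ a small power
of $t$, and H\"older's inequality then give Eq.~(\ref{quenched}).

We now consider infinitely wide packets. Let the gaps
$L_j=x_{j+1}-x_j$ form a stationary random sequence. We write $L=L_0$
and $Q(r)=\mathrm{Prob}\{L>r\}$, and denote the average of $M_q(0,t)$
over the comb by $\lgl M_q\rgl(t)$. For an ergodic sequence this is the
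almost sure limit of $M_{q,R}(t)$ as $R\to\infty$.

The Cantor comb is included. Its gaps are $L_j=3^{v(j+1)}+1$ for
$j\ge0$, where $2^{v(j)}$ is the largest power of two dividing $j$. Up
to a uniformly small error, $M_q(x_j,t)$ depends on finitely many gaps
near $x_j$. Hence the limit $R\to\infty$ is the average over the
stationary sequence $3^{v(j+\omega)}+1$, where $\omega$ is a uniform
$2$-adic integer. Here $L=3^k+1$ with probability $2^{-k-1}$, $k\ge0$.

Let $f$ in Eq.~(\ref{dynkin}) be even. We split the integral into gaps,
use Eq.~(\ref{gap}), and shift the index so that each gap becomes
$(x_0,x_1)$. This is an instance of the mass transport principle
\cite{aldous}. It gives the sum rule
\be\label{sumrule}
\lgl\mathbb{E}f(X(\tau))\rgl=\frac1\kappa\Big\lgl\sum_{i,j}p_{ij}
\!\int_0^L\!\!\varphi_L(\xi)f''(\xi-Y_{ij})d\xi\Big\rgl .
\ee
Here $i\in\{0,1\}$, $j\in\mathbb{Z}$, $Y_{0j}=x_j-x_0$, and
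$Y_{1j}=x_1-x_j$. The weights $p_{ij}=\kappa G(x_i,x_j)$ are capture
probabilities, with $\sum_jp_{ij}=h(x_i)$. For $f=x^2$ this reads
\be\label{sum2}
\lgl\tM_2\rgl=\frac{2}{w\sigma^2}
\Big\lgl[h(x_0)+h(x_1)]\tanh\frac{\sigma L}{2}\Big\rgl\, .
\ee
By Eq.~(\ref{hlow}), $w/(w+2)\le h(x_i)\le1$. Therefore, for
\emph{every} stationary comb and all $t>0$,
\be\label{universal}
\lgl M_2\rgl(t)\asymp\sqrt t\,\big\lgl\min\{L,\sqrt t\,\}\big\rgl\, ,
\ee
with constants that depend only on $w$. Up to these constants, the order
in which the gaps are arranged is irrelevant. Whenever
$Q(r)\asymp r^{-\nu}$, the exponent is $1-\nu/2$.

To find the amplitude, assume that as $r\to\infty$
\be\label{hyp}
Q(r)\asymp r^{-\nu},\quad
\mathrm{Prob}\{L_0>r,\,L_i>r\}=o(r^{-\nu})
\ee
for each $i\ne0$. The second condition says that long gaps do not
cluster. It holds for independent gaps and for the Cantor comb. We show
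that for $q>1+\nu$,
\be\label{onegap}
\lgl\tM_q\rgl=\frac2w\,\sigma^{-q}\lgl J_q(\sigma L,0)\rgl
+o(\sigma^{\nu-q})\, ,
\ee
where
\[
J_q(\lambda,\eta)=q(q-1)\int_0^\lambda
\frac{\sinh(\lambda-\xi)}{\sinh\lambda}\,|\xi-\eta|^{q-2}d\xi\, .
\]

For $f=|x|^q$ the integral in Eq.~(\ref{sumrule}) equals
$\sigma^{1-q}J_q(\sigma L,\sigma Y_{ij})$. By Eq.~(\ref{tail}), each
moment $\sum_jp_{ij}|\sigma Y_{ij}|^n$ is bounded by a constant. Also
\[
J_q(\lambda,\eta)\le C\min\{\lambda,1\}^{\gamma}(1+|\eta|^q)\, ,
\]
with $\gamma=\min\{1,q-1\}>\nu$. Hence the gaps with
$\sigma L\le\epsilon$ contribute at most
$C\epsilon^{\gamma-\nu}\sigma^{\nu-q}$ to either side of
Eq.~(\ref{onegap}).

The event $\sigma L>\epsilon$ has probability $O(\sigma^\nu)$. On it we
use that $|J_q(\lambda,\eta)-J_q(\lambda,0)|$ is at most
\[
q(q-1)\int_0^\infty e^{-\xi}\big||\xi-\eta|^{q-2}-\xi^{q-2}\big|d\xi\, ,
\]
which grows at most polynomially and vanishes as $\eta\to0$. Both
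$1-h(x_i)$ and $\sum_jp_{ij}|\sigma Y_{ij}|$ are at most
$2\sigma G(x_i,x_i)$. Thus the difference between
$\sum_jp_{ij}J_q(\sigma L,\sigma Y_{ij})$ and $J_q(\sigma L,0)$ is
bounded, and it tends to zero uniformly with $\sigma G(x_i,x_i)$.

By Eq.~(\ref{diag}), $\sigma G(x_i,x_i)\le\theta+1/m$ if there are $m$
fingers within $\theta/\sigma$ of $x_i$. By Eq.~(\ref{hyp}), the
probability that $\sigma L>\epsilon$ and this condition fails is
$o(\sigma^\nu)$, for any fixed $m$ and $\theta$. Letting first
$\sigma\to0$, then $\theta\to0$ and $m\to\infty$, and finally
$\epsilon\to0$, we obtain Eq.~(\ref{onegap}).

Introduce the Mellin transform
$\hat J_q(z)=\int_0^\infty J_q(\lambda,0)\lambda^{-1-z}d\lambda$. If
$Q(r)\sim Ar^{-\nu}$, then
$\lgl J_q(\sigma L,0)\rgl\sim A\nu\hat J_q(\nu)\sigma^\nu$. Karamata's
theorem \cite{bgt} states that, for a nondecreasing $F$, the relation
$\widetilde F\sim s^{-\alpha}$ is equivalent to
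$F\sim t^\alpha/\Gamma(1+\alpha)$. It gives, for $q>1+\nu$,
\be\label{ampl}
\lgl M_q\rgl(t)\sim
\frac{2A\nu\,\hat J_q(\nu)}{w\,\Gamma(1+\frac{q-\nu}{2})}\;
t^{(q-\nu)/2}\, .
\ee
For the MSD, $J_2(\lambda,0)=2\tanh(\lambda/2)$, which is the sum of
$8\lambda/(\lambda^2+\pi^2n^2)$ over odd $n>0$. Termwise integration
yields, for $0<\mathrm{Re}\,z<1$,
\be\label{mellin}
\hat J_2(z)=\frac{4(1-2^{-1-z})\,\zeta(1+z)}{\pi^z\cos(\pi z/2)}\, ,
\ee
where $\zeta$ is the Riemann zeta function. Thus
$\lgl M_2\rgl\sim K_\nu t^{1-\nu/2}$, with the generalized diffusion
coefficient
\be\label{K}
K_\nu=\frac{8A\nu\,(1-2^{-1-\nu})\,\zeta(1+\nu)}
{w\,\pi^\nu\cos(\pi\nu/2)\,\Gamma(2-\nu/2)}\, .
\ee

Under Eq.~(\ref{hyp}), such a coefficient exists \emph{only} if
$B(r)=r^\nu Q(r)$ converges. Indeed, its existence and
Eq.~(\ref{onegap}) imply that
\[
\sigma^{-\nu}\lgl J_2(\sigma L,0)\rgl
=\int_0^\infty B(\lambda/\sigma)\,\lambda^{-\nu}
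\prt_\lambda J_2(\lambda,0)\,d\lambda
\]
converges as $\sigma\to0$. The function $B$ is bounded, and the Mellin
transform $z\hat J_2(z)$ of the kernel has no zeros on
$\mathrm{Re}\,z=\nu$. By Wiener's Tauberian theorem \cite{bgt}, the
average of $B(\lambda/\sigma)$ against any integrable kernel of unit
mass then converges to one and the same limit. Taking kernels on short
intervals and using the monotonicity of $Q$, we find that $B$ converges.
This criterion parallels that of Lapidus and Pomerance for the Minkowski
measurability of a fractal string \cite{lapidus}.

The Cantor comb fails this criterion. For it,
$\lgl J_2(\sigma L,0)\rgl$ equals
$\sum_{k\in\mathbb{Z}}2^{-k-1}J_2(3^k\sigma,0)+O(\sigma)$. By Poisson
summation this sum is $(2\ln3)^{-1}\sum_n\hat J_2(z_n)\sigma^{z_n}$,
where $z_n=\nu+2\pi in/\ln3$. Consequently,
\be\label{cantor}
\lgl M_2\rgl(t)=\sum_{n\in\mathbb{Z}}
\frac{\hat J_2(z_n)\,t^{1-z_n/2}}{w\ln3\;\Gamma(2-z_n/2)}
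+o(t^{1-\nu/2})\, .
\ee
The series converges exponentially. To justify the inversion, note that
the Laplace images of the monotone functions
$9^{-k(1-\nu/2)}\lgl M_2\rgl(9^ku)$ converge, as $k\to\infty$, to the
image of the series. By the continuity theorem for Laplace transforms
\cite{bgt}, the functions converge to the series, uniformly for
$1\le u\le9$. No $\hat J_2(z_n)$ vanishes, so the log-periodic
oscillations do not die out.

A random fractal displays both exponents. Let the gaps be independent,
with $Q(r)\sim Ar^{-\nu}$. Then $|x_{\pm n}|=n^{1/\nu+o(1)}$ almost
surely, so Eq.~(\ref{quenched}) holds for almost every comb. In
contrast, the disorder average $\lgl M_q\rgl$ obeys Eq.~(\ref{main})
with $R=\infty$. For $q>1+\nu$ this follows from Eq.~(\ref{ampl}).

For $q\le1+\nu$, take $f''$ in Eq.~(\ref{sumrule}) to be the indicator
of $[-r,r]$. This gives
\[
\lgl\mathrm{Prob}\{|X(\tau)|\ge r\}\rgl
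\le\frac{4\lgl\min\{L,2r\}\rgl}{\kappa r^2}\le C(\ell/r)^{1+\nu}\, ,
\]
which, together with Eq.~(\ref{tail}), yields the upper bounds. Next,
$\lgl N(0,\ell)\rgl\le1+2/Q(\ell)\le C\ell^\nu$. Equation (\ref{diag})
and Jensen's inequality then give $\lgl\tM_q\rgl\ge c\ell^q$ for
$q\ge1$.

It remains to obtain the logarithm at $q=1+\nu$. Apply Markov's
inequality to a sum of the variables $\min\{L_j,\ell\}$ with $j<0$. It
shows that, independently of $L$, the interval $[-\ell,0]$ contains at
least $c\ell^\nu$ fingers with probability at least $1/2$. On this event
$G(0,0)\le C\ell$. If also $H\ell\le L\le1/\sigma$, then, as in
Eq.~(\ref{capture}), the fingers with $|Y_{0j}|\le L$ have total weight
at least $c$. For each of them the integral in Eq.~(\ref{sumrule}) is at
least $cL^\nu$. Averaging over $L$ gives
$\lgl\tM_{1+\nu}\rgl\ge c\sigma^{-1}\ln(1/\sigma)$, as required.

Finally, we consider the two problems left open in Ref.~\cite{plyukhin}.
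Let the base be the line, with $D=1$, or the lattice $\mathbb{Z}^D$ with
unit jump rate along each edge. Identical side groups are attached to a
finite set $S$ of diameter $R$. We assume $N(a,r)\asymp r^{D_a}$ for
$a\in S$ and $1\le r\le R$, and let $M_2(t)$ be the MSD along the base,
averaged over $a\in S$.

Equation (\ref{green}) holds with the Laplacian of the base, and a side
group enters only through $\kappa(s)$. A finger of length $b\ge1$ with
reflecting ends has $\kappa=w\sigma\tanh\sigma b$. For a graph attached
to the lattice, $1/(s+\kappa)$ is the Laplace image of the return
probability in the isolated group. If this probability is
$\asymp t^{-d_s/2}$, with spectral dimension $0<d_s<2$, then
$\kappa\asymp s^{1-d_s/2}$ for $s\le1$.

The analogs of Eqs.~(\ref{h}) and (\ref{dynkin}) give
$\tM_2(a)=2D[1-h(a)]/s$. Let $g$ be the Green function of the bare base.
Since $(s-\Delta)h=\kappa\chi(1-h)$, we have
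$h(x)=\kappa\sum_{a}g(x,a)[1-h(a)]$. Summation over $x\in S$ yields a
second sum rule,
\be\label{rule2}
\frac1{|S|}\sum_{a\in S}[1-h(a)]\,[1+\kappa U(a)]=1\, ,
\ee
where $U(a)=\sum_{a'\in S}g(a,a')$.

For $t\ge1$ the heat kernel of the base is at least $ct^{-D/2}$ at
distances up to $\sqrt t$, and at most $Ct^{-D/2}e^{-cr/\sqrt t}$ at
distance $r$ \cite{barlow}. Times $t\le1$ contribute at most a constant
to $U(a)$. Hence, uniformly in $a\in S$ and $s\le1$,
\[
U(a)\asymp U=\int_1^\infty e^{-st}\,t^{-D/2}
\min\{\sqrt t,R\}^{D_a}dt\, .
\]
Equation (\ref{rule2}) now gives $\tM_2\asymp1/[s(1+\kappa U)]$, and the
argument of Eq.~(\ref{tauber}) applies. For $R^{-2}\le s\le1$ one has
$U\asymp s^{-1+(D-D_a)/2}$ if $D-D_a<2$. Otherwise $U\le C\ln(2/s)$, and
$\kappa U$ is bounded. In both cases, for $t_0\le t\le R^2$,
\be\label{general}
M_2(t)\asymp\min\Big\{t,\ \frac{t^{(D-D_a)/2}}{\kappa(1/t)}\Big\}\, .
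\ee

For finite fingers on the line, with $D_a=\nu$, this becomes, uniformly
in $b$,
\be\label{finite}
M_2(t)\asymp
\begin{cases}
t^{1-\nu/2}\, , & t\le b^2\, ,\\
t^{(3-\nu)/2}/b\, , & b^2\le t\le b^{2/(1-\nu)}\, ,\\
t\, , & t\ge b^{2/(1-\nu)}\, .
\end{cases}
\ee
The middle regime is superdiffusive. For the Cantor set its exponent is
$(3-\nu)/2\approx1.185$, and the discrete-time simulations of
Ref.~\cite{plyukhin} gave $1.18$. For infinite side groups on the
lattice, Eq.~(\ref{general}) yields
\be\label{brush}
\mu=\min\Big\{1,\ 1-\frac{d_s}{2}+\frac{D-D_a}{2}\Big\}\, .
\ee
At $D_a=D$ this is the known exponent of a uniform brush \cite{cassi}.
For linear fingers attached to a Sierpinski gasket in the plane it gives
$\mu=(3-\log_23)/2\approx0.708$, to be compared with the measured value
$0.72$ \cite{plyukhin}.

In conclusion, the fractal comb has two transport exponents, because the
limits $t\to\infty$ and $R\to\infty$ do not commute. For a point source
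$\mu=1/(1+\nu)$, which lies strictly between the two values proposed in
Ref.~\cite{iomin}. The second of those values, $1-\nu/2$, is correct for
the average over the starting finger, or over the disorder of a renewal
comb. No L\'evy flights are involved, since all moments are finite. The
averaged MSD is carried by a fraction of order $t^{-\nu/2}$ of the
particles, which start near a long gap and diffuse freely inside it. The
amplitudes in Eqs.~(\ref{ampl})--(\ref{cantor}) are exact, while those
in Eqs.~(\ref{main}) and (\ref{general}) are determined only up to
constant factors.

The two exponents agree at both ends of the range of $\nu$. As
$\nu\to0$ they tend to $1$, and diffusion is normal. As $\nu\to1$ they
tend to $1/2$. For unit gaps and $w=2$, Eq.~(\ref{sum2}) gives
$\lgl M_2\rgl\sim2\sqrt{t/\pi}$, which is the MSD of Eq.~(\ref{comb}).

\end{document}
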